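# Tight Lower Bounds for Approximating Euclidean Steiner Tree and TSP without Gap-ETH

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every fixed dimension $d$, Euclidean Steiner Tree, Euclidean TSP and Rectilinear Steiner Tree on $N$ points can be approximated within $1+\varepsilon$ in time $2^{O(\varepsilon^{-(d-1)})}N\log N$. The known matching lower bounds assumed Gap-ETH, which the recently announced SAT algorithms contradict. Bartlmae recovered the exponent $\varepsilon^{-\gamma(d-1)}$ for every $\gamma<1$ under weak ETH, and asked whether some surviving hypothesis gives the exact exponent.

We answer this question for all three problems and every $d\ge2$. An approximation scheme running in time $2^{o(\varepsilon^{-(d-1)})}\operatorname{poly}(N)$, for any one of them in any one dimension, would solve Subset Sum, decode binary linear codes, and solve bounded-degree polynomial systems over $\mathbb F_2$, all in time $2^{o(n)}$. The reduction starts from exact problems and does not use the PCP theorem. It places a recursive proof system on a fractal, so that the witness occupies the largest scale and the much longer input occupies the smallest.

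## 1 Introduction

Given $N$ points in $\mathbb R^d$, *Euclidean Steiner Tree* asks for a shortest connected network containing them, and *Euclidean TSP* for a shortest closed tour through them. *Rectilinear Steiner Tree* is the first problem with lengths measured in $\ell_1$.

Arora [4] gave approximation schemes for these problems in every fixed dimension, and Mitchell [21] did so independently in the plane. After an improvement by Rao and Smith [24], Kisfaludi-Bak, Nederlof and Węgrzycki [16] reached randomised time $2^{O(\varepsilon^{-(d-1)})}N\log N$. They showed that Gap-ETH makes this dependence on $\varepsilon$ optimal for Euclidean TSP and Rectilinear Steiner Tree. Bartlmae [5] supplied the reduction for Euclidean Steiner Tree.

In October 2026, OpenAI [22] and Anthropic [10] announced subexponential algorithms for 3SAT; Gaspers [14] gives a short proof. This removes the basis of the tight bounds. What remained was Bartlmae's result that, unless 3SAT has a $2^{n^\gamma}$-time algorithm for some $\gamma<1$, the power $d-1$ cannot be lowered. That result leaves room for any subpolynomial saving in the exponent. He asked for a hypothesis, compatible with the new algorithms, that excludes time $2^{o(\varepsilon^{-(d-1)})}\operatorname{poly}(N)$ for all fixed $d\ge2$.

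**Our contributions.** We reduce from two exact problems.

- A *Subset Sum* instance of size $n$ consists of $n$ nonnegative integers and a target, all below $2^n$. It asks whether some subset sums to the target.
- A *Degree-$t$ Equations* instance of size $n$ consists of at most $n$ polynomials of degree at most $t$ in $n$ variables over $\mathbb F_2$. It asks whether they have a common zero.

**Theorem 1.** *Fix $d\ge2$, $t\ge2$, and one of Euclidean Steiner Tree, Euclidean TSP and Rectilinear Steiner Tree. There is a constant $c>0$ with the following property. Given an instance of size $n$ of Subset Sum or Degree-$t$ Equations, one can compute in deterministic polynomial time a point set in $\mathbb R^d$ and a threshold $\tau$ such that*
$$\text{YES}\ \Longrightarrow\ \mathrm{OPT}\le\tau,\qquad \text{NO}\ \Longrightarrow\ \mathrm{OPT}\ge\bigl(1+c\,n^{-1/(d-1)}\bigr)\tau .$$

It therefore suffices that one of these problems is exponentially hard.

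**Hypothesis 1.** Subset Sum has no $2^{o(n)}$-time algorithm, or for some constant $t$, Degree-$t$ Equations has none.

**Corollary 2.** *Under Hypothesis 1, for every fixed $d\ge2$, none of the three geometric problems has a $(1+\varepsilon)$-approximation algorithm running in time $2^{o(\varepsilon^{-(d-1)})}\operatorname{poly}(N)$.*

The randomised version of the hypothesis excludes randomised schemes, so the bound matches [16].

Hypothesis 1 involves no gap. It is formally weaker than ETH, since sparse 3SAT is a system of cubic equations. The new SAT algorithms do not contradict it. They are subexponential in the *total* size of the constraints [14], which here can be quadratic or larger. All algorithms we know for either problem take time $2^{\Theta(n)}$; see [12, 18, 23].

The hypothesis also holds if decoding binary linear codes of length $n$ takes exponential time. Indeed, the weight condition in "$Hx=s$ and $|x|\le w$" has a circuit with $O(n)$ gates, so decoding is a quadratic system of size $O(n)$.

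Applied to 3SAT, Theorem 1 also recovers the weak-ETH bound of [5].

**Techniques.** We repeatedly replace one claim about a string by a constant number of claims about much shorter strings. This produces a tree of constraints, which we lay out in nested cubes. Constraints at deeper levels are cheaper to enforce per unit of wire length, and this gain pays for the soundness lost at each level.

The algebraic steps draw on sum-check [19], proofs of proximity [26], interleaved-code testing and folding [2, 6], code switching [25], and inner-product arguments [8]. The final step uses Bartlmae's cables and square gadgets [5] and the crossovers of Garey, Graham and Johnson [13]. We give a new analysis of these gadgets that works across many scales.

**Further related work.** The earlier lower bounds for $d\ge3$ use cube wiring [7] at a single scale. Sidiropoulos, Singhal and Sridhar [27] used fractal point sets for lower bounds on exact algorithms. Cáceres, Kisfaludi-Bak and Odak [9] gave a Gap-ETH framework for shifting-based schemes. Proposed replacements for ETH include the Satisfiability Hypothesis, which is equivalent to weak ETH [20], and the primal pathwidth ETH [1].

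## 2 Preliminaries

All hidden constants may depend on $d$ and $t$. Distances between strings are Hamming distances, and the distance to the empty set is infinite.

**Codes.** Explicit asymptotically good binary linear codes exist [15]. By repeating, padding, and prepending the message, we obtain an absolute integer $a$ with the following property. For each $k$, one can construct in polynomial time a binary linear code of length $ak$, dimension $k$ and distance at least $k$, whose first $k$ symbols are the *message*. Extending scalars to a field $\mathbb F$ of characteristic two preserves these parameters. We call the extended code $\mathcal C_k$.

**Constants.** Let $\beta\ge(t+1)a$ be a power of two, and put
$$r=32\beta,\qquad R=r^{d-1},\qquad \ell=\beta R,\qquad D=(2t+1)\ell .$$
Let $q\ge4D$ be a power of two, let $\mathbb F=\mathbb F_q$, and put
$$b=q^{t+1},\qquad \lambda=8\beta R/b .$$
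Note that $q\ge16R$. By the Schwartz–Zippel lemma, a nonzero polynomial of total degree at most $D$ vanishes on at most a quarter of $\mathbb F^{t+1}$.

We use the following count twice.

**Lemma 3.** *In a complete $b$-ary tree, suppose that the root is bad, every bad leaf is marked, and every bad unmarked internal node has at least $b/2$ bad children. If $\theta_j$ is the fraction of marked nodes at depth $j$, then $\sum_j2^j\theta_j\ge1$.*

*Proof.* Let $\mu_j$ be the fraction of bad nodes at depth $j$. Then $\mu_0=1$ and $2^{j+1}\mu_{j+1}\ge2^j\mu_j-2^j\theta_j$. Sum these inequalities and use $\theta_j\ge\mu_j$ at the leaves. ∎

**Coordinates.** Some gadgets have irrational coordinates. Moving every point by at most $\zeta$ changes each optimum by $O(N\zeta)$. Our gaps are at least inverse polynomial, so we can round the coordinates and adjust the threshold.

## 3 Technical Overview

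A cube with $s$ grid points per side can carry about $s^{d-1}$ wires. Its total wire length is about $s^d$, while breaking a constant fraction of its wires costs about $s^{d-1}$. Accuracy $\varepsilon\approx1/s$ therefore protects a witness of $n\approx\varepsilon^{-(d-1)}$ bits.

For sparse 3SAT, the whole formula fits into this cube. A Subset Sum instance has $n^2$ bits, however, and the cube has only $n^{d/(d-1)}$ grid points. For $d\ge3$, the input does not fit.

We put only the witness, together with linear-size auxiliary data, in the top cube. This cube passes strings that are $R$ times shorter to smaller cubes placed in its holes. Each smaller cube has its own claim to verify, and proceeds in the same way. The coefficients of the input determine these claims, but they are consulted only at the leaves, of which there are polynomially many.

We choose the sizes so that the total wire length halves from one level to the next. The number of grid points per side drops by a factor $r=R^{1/(d-1)}$. Consequently, the cost of breaking a fixed fraction of a level's wires *grows* by a factor $r/2$. We can therefore afford to lose a constant factor in soundness per level, provided that this factor does not depend on $R$.

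Section 4 builds such a proof system. Section 5 places it in space, and Section 6 converts it into points.

## 4 Constraint trees

**Definition 4.** A *constraint tree of height $J$* is a rooted tree of depth at most $J$ with at most $2b$ children per node. A node at depth $j$ owns $O(R^{J-j})$ variables over $\mathbb F$ and $O(R^{J-j})$ constraints, each of weight $\lambda^j$. A constraint involves $O(1)$ variables, owned by its node or by children of that node. Each variable occurs in $O(1)$ constraints.

**Theorem 5.** *Given an instance of size $n$ of either source problem, one can compute in polynomial time a constraint tree of height $J$ with $R^J=\Theta(n)$. For a YES instance it is satisfiable. For a NO instance, every assignment violates constraints of total weight $\Omega(R^J)$.*

### 4.1 Folding a system

A *system of size $n$* is a polynomial map $P:\mathbb F^n\to\mathbb F^n$ of degree at most $t$. Write $Z(P)$ for its set of zeros. Put
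$$m_*=(D+1)^{t+1},\qquad \delta_*=\frac1{2\beta(m_*+1)} .$$

**Lemma 6 (Folding).** *Given a system $P$ of size $n=\ell k$, one can compute in polynomial time, for each $\alpha\in\mathbb F^{t+1}$, a system $P^\alpha$ of size $\beta k=n/R$ and a linear map $\Phi_\alpha(x,\pi)\in\mathbb F^{\beta k}$. Here $\pi$ is an auxiliary string of length $O(n)$. Each output symbol depends on $O(1)$ input symbols, and each input symbol affects $O(1)$ output symbols. Moreover:*

1. *If $P(x)=0$, then some $\pi$ satisfies $\Phi_\alpha(x,\pi)\in Z(P^\alpha)$ for all $\alpha$.*
2. *Let $0<\delta\le\delta_*$. If $\Phi_\alpha(x,\pi)$ is within $\delta\beta k$ of $Z(P^\alpha)$ for at least half of all $\alpha$, then $x$ is within $2\beta\delta n$ of $Z(P)$.*

*Proof.* Fix $A\subseteq\mathbb F$ with $|A|=\ell$, and let $\chi_i$ for $i\in A$ be the Lagrange basis polynomials on $A$. Split the variables into blocks $x_i\in\mathbb F^k$ and the equations into groups $P_i$ of $k$ equations, both indexed by $A$. A monomial involves at most $t$ blocks, so we can write
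$$P_{i_0}(x)=\sum_{i_1,\dots,i_t\in A}F_{i_0,\dots,i_t}(x_{i_1},\dots,x_{i_t}),$$
where each $F_{i_0,\dots,i_t}$ is an $\mathbb F^k$-valued map of degree at most $t$. For $\alpha=(\alpha_0,\dots,\alpha_t)$ define
$$F^\alpha=\sum_{i_0,\dots,i_t\in A}\chi_{i_0}(\alpha_0)\cdots\chi_{i_t}(\alpha_t)\,F_{i_0,\dots,i_t},$$
$$x(z)=\sum_{i\in A}\chi_i(z)x_i,\qquad g_x(\alpha)=F^\alpha\bigl(x(\alpha_1),\dots,x(\alpha_t)\bigr).$$
The polynomial $g_x$ has total degree at most $D$ in $\alpha$.

Let $\mathcal V$ be the space of polynomials $f$ of total degree at most $D$ in $t+1$ variables that satisfy
$$\sum_{i_1,\dots,i_t\in A}f(i_0,i_1,\dots,i_t)=0\quad\text{for every }i_0\in A .$$
By construction,
$$P(x)=0\iff\text{every coordinate of }g_x\text{ lies in }\mathcal V.\tag{1}$$

*The construction.* The string $\pi$ has two parts. The first extends each block $x_i$ to a word $u_i\in\mathbb F^{ak}$; write $u(z)=\sum_i\chi_i(z)u_i$. The second describes a polynomial $v\in\mathcal V\otimes\mathbb F^{ak}$ by its coefficients in a fixed basis of $\mathcal V$. Set
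$$\Phi_\alpha(x,\pi)=\bigl(v(\alpha),u(\alpha_1),\dots,u(\alpha_t)\bigr),$$
padded with zeros to length $\beta k$. This map acts separately on each of the $ak$ word coordinates, which gives the stated locality.

The system $P^\alpha$ says that its $t+1$ words belong to $\mathcal C_k$ and that their messages $y_0,\dots,y_t$ satisfy $y_0=F^\alpha(y_1,\dots,y_t)$. This takes at most $\beta k$ equations of degree at most $t$.

For part 1, let $u_i$ encode $x_i$ and let $v$ encode $g_x$. The latter is allowed by (1).

*Decoding.* For part 2, put $e=\delta\beta k$, so that $(m_*+1)e<k$. Let $G$ be the set of $\alpha$ for which $\Phi_\alpha(x,\pi)$ is within $e$ of a zero of $P^\alpha$, and fix such a zero for each $\alpha\in G$. A nonzero polynomial of degree at most $D$ vanishes on at most half of $G$.

We first show the following. Let $\mathcal U$ be a linear space of polynomials in $\alpha$ of degree at most $D$. Suppose $w\in\mathcal U\otimes\mathbb F^{ak}$, and $w(\alpha)$ is within $e$ of a codeword $c_\alpha$ for every $\alpha\in G$. Then some $w^*\in\mathcal U\otimes\mathcal C_k$ satisfies $w^*(\alpha)=c_\alpha$ throughout $G$, and $w-w^*$ has at most $2e$ nonzero coordinates.

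Indeed, evaluations at points of $G$ span the dual of $\mathcal U$. Choose a basis consisting of at most $m_*$ such evaluations, and let $w^*$ interpolate the codewords at those points. Then $w-w^*$ has at most $m_*e$ nonzero coordinates. For every $\alpha\in G$, the codewords $w^*(\alpha)$ and $c_\alpha$ are within $(m_*+1)e<k$, so they are equal. Each nonzero coordinate of $w-w^*$ is nonzero on at least half of $G$, while at each point of $G$ at most $e$ coordinates are nonzero. Hence there are at most $2e$ nonzero coordinates.

Apply this to $v$ with $\mathcal U=\mathcal V$, obtaining $v^*$. Apply it also to $u(\alpha_1)$, with $\mathcal U$ the polynomials in $\alpha_1$ of degree below $\ell$, obtaining $u^*$. For $\alpha\in G$ and $1\le j\le t$, the codeword $u^*(\alpha_j)$ is within $3e<k$ of the corresponding word of our chosen zero, and so equals it.

Let $x_i^*$ be the message of $u^*(i)$. Then $x^*$ is within $2e\ell=2\beta\delta n$ of $x$. The message part of $v^*$ agrees with $g_{x^*}$ on $G$, so these polynomials are identical. By (1), $P(x^*)=0$. ∎

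The relative distance grows by a factor $2\beta$, which does not depend on $R$.

### 4.2 Iterating the fold

**Lemma 7.** *Given a system $P$ of size $n=\beta R^J$, one can compute in polynomial time a $b$-ary constraint tree of height $J$ whose root owns input variables $x\in\mathbb F^n$. Every $x\in Z(P)$ extends to a satisfying assignment. If $0<\delta\le\delta_*$ and $x$ is more than $\delta n$ from $Z(P)$, then every extension violates weight at least $\delta n/(4\beta R)$.*

*Proof.* Apply Lemma 6 recursively to depth $J$. There are $O(b^J)=n^{O(1)}$ nodes. A node $v$ at depth $j$ has a system $P_v$ of size $n_j=n/R^j$ and owns a string $x_v$ of that length.

An internal node also owns an auxiliary string $\pi_v$. For each child $v\alpha$, it owns one constraint per coordinate of the equation $x_{v\alpha}=\Phi_\alpha(x_v,\pi_v)$. A leaf has $\beta$ variables and owns the single constraint $P_v(x_v)=0$. Completeness follows from part 1 of Lemma 6.

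Fix an assignment and put $\delta_j=\delta(4\beta)^{-j}$. Call a node $v$ at depth $j$ *bad* if $x_v$ is more than $\delta_jn_j$ from $Z(P_v)$. Mark it if it owns more than $\delta_{j+1}n_j/R$ violated constraints.

The root is bad. A bad leaf is marked, because its threshold is below one. Suppose an internal node $v$ is unmarked and at least half of its children are not bad. For those children, $\Phi_\alpha(x_v,\pi_v)$ is within $2\delta_{j+1}n_{j+1}$ of a zero. By Lemma 6, $x_v$ is within $4\beta\delta_{j+1}n_j=\delta_jn_j$ of a zero, so $v$ is not bad.

Lemma 3 now shows that the violated weight is at least
$$\sum_j\theta_jb^j\lambda^j\,\frac{\delta_{j+1}n_j}{R}=\frac{\delta n}{4\beta R}\sum_j2^j\theta_j\ge\frac{\delta n}{4\beta R}.\qquad∎$$

*Proof of Theorem 5 for Degree-$t$ Equations.* Regard the equations as equations over $\mathbb F$, add $x_i^2=x_i$ for all $i$, and pad to size $\beta R^J=\Theta(n)$. Apply Lemma 7 with $\delta=\delta_*$. For a NO instance, $Z(P)$ is empty. ∎

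### 4.3 Subset Sum

We fold an inner product over the integers, and use Lemma 7 to check each step.

**States.** Pad the instance so that $n=(2R)^H$. Put
$$n_j=n/(2R)^j,\qquad X=q^{2R},\qquad \nu=b/q,\qquad m_j=C(j+1)n_j,$$
where $C\ge2$ is an integer constant large enough that
$$n_jX^{j+1}(1+\nu\,\nu!)<2^{m_j}\quad\text{for all }0\le j\le H.\tag{2}$$
For fixed $j$, the numbers $p_{j,i}=1+i\,\nu!\,2^{m_j}$ with $1\le i\le\nu$ are pairwise coprime. A common prime divisor of two would divide their difference, hence $\nu!\,2^{m_j}$, which is impossible.

Consider a complete $b$-ary tree of depth $H$, called the *outer tree*. A node $v$ at depth $j$ has a modulus $p_v$ among the $p_{j,i}$ and a coefficient vector $c_v\in\{0,\dots,p_v-1\}^{n_j}$. A *state* at $v$ is a pair $(x,y)$ with $x\in\{0,\dots,X^j\}^{n_j}$ and $0\le y<p_v$. It is *true* if
$$\langle c_v,x\rangle\equiv y\pmod{p_v}.$$
At the root, $c_v$ is the input vector, $p_v=p_{0,1}>n2^n$, and we require $y$ to be the target. Thus a true root state exists exactly for YES instances.

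**Transitions.** Split $x$ and $c_v$ into $2R$ blocks each, and define
$$x(z)=\sum_{i=0}^{2R-1}x_iz^i,\qquad c_v(z)=\sum_{i=0}^{2R-1}c_{v,i}z^{2R-1-i},\qquad g_x(z)=\langle c_v(z),x(z)\rangle .$$
The coefficient of $z^{2R-1}$ in $g_x$ is $\langle c_v,x\rangle$.

A *certificate* for $(x,y)$ is an integer polynomial $g$ of degree below $4R$, with coefficients in $[0,n_jX^jp_v]$, whose coefficient of $z^{2R-1}$ is congruent to $y$ modulo $p_v$.

The children of $v$ are the pairs $(z,i)$ with $0\le z<q$ and $1\le i\le\nu$. Child $(z,i)$ has modulus $p=p_{j+1,i}$ and coefficient vector $c_v(z)\bmod p$. The certificate gives it the state $(x(z),\,g(z)\bmod p)$.

If $(x,y)$ is true, then $g_x$ is a certificate that makes all children true.

If $(x,y)$ is false, every certificate $g$ differs from $g_x$. Their values differ for all but at most $4R\le q/4$ choices of $z$. By (2), each nonzero difference has absolute value below $2^{2m_j}\le2^{4Rm_{j+1}}$. It is therefore divisible by fewer than $4R\le\nu/4$ of the moduli $p_{j+1,i}$. So at least half of the children are false.

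*Proof of Theorem 5 for Subset Sum.* A state or certificate at depth $j$ has $O((j+1)n_j)=O(n/R^j)$ bits. Pad states to $k_j=C'n/R^j$ bits, for a suitable integer constant $C'$.

A transition can be verified by a nondeterministic Boolean circuit of size $O(n/R^j)$. The circuit does not use $c_v$. It needs only comparisons, additions, shifts and multiplications by constants: reductions modulo $1+i\,\nu!\,2^m$ are verified by guessing the quotient. At a leaf, truth can be verified with $O((H+1)^2)=O(n/R^H)$ gates.

Let each outer node $v$ own a word $w_v\in\mathbb F^{ak_j}$. For internal $v$, write a system $P_v$ in $w_v$, the words of its children, and auxiliary variables owned by $v$. It says that these words encode states related by some certificate. For a leaf, $P_v$ says that $w_v$ encodes a true state.

Code membership is linear, and gates and Booleanity are quadratic. We can therefore pad every $P_v$ to size $\beta R^{J-j}$, for a common $J>H$ with $R^J=\Theta(n)$. Attach the tree of Lemma 7 for $P_v$, identifying its root with $v$ and its input with the variables of $P_v$. The result is a constraint tree of height $J$, and it is satisfiable for YES instances.

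Consider any assignment for a NO instance, and decode each $w_v$ to a nearest codeword. Call an outer node *bad* if that codeword does not encode a true state. Fix a constant $0<\delta\le\delta_*$ such that $\delta\beta R^{J-j}<k_j/(2R)$. Mark $v$ if the input of $P_v$ is more than $\delta\beta R^{J-j}$ from $Z(P_v)$.

At an unmarked node, the nearby zero consists of the decoded codewords and auxiliary values, because its distance is less than half of each code's minimum distance. Hence a bad leaf is marked, and a bad unmarked internal node has at least $b/2$ bad outer children.

By Lemma 7, each marked node at depth $j$ accounts for violated weight $\Omega(\lambda^jR^{J-j})$ in its own attached tree. Lemma 3 gives total weight
$$\Omega\Bigl(R^J\sum_j\theta_j(8\beta)^j\Bigr)=\Omega(R^J).\qquad∎$$

## 5 The multiscale layout

**Definition 8.** A *tiling instance* partitions $[0,1]^d$ into dyadic cubes called *cells*. Write $h(Q)$ for the side of a cell $Q$. The sides of touching cells differ by at most a constant factor. Two cells are *adjacent* if they share a $(d-1)$-dimensional piece of boundary.

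Adjacent cells share a constant positive number of Boolean variables, called *wires*. Each cell has one constraint on its wires. Put $W=\sum_Qh(Q)$, and let $\operatorname{unsat}$ be the minimum, over all assignments, of the sum of the sides of violated cells.

**Theorem 9.** *Given an instance of size $n$ of either source problem, one can compute in polynomial time a tiling instance whose cells have side at least $n^{-O(1)}$, such that*
$$\text{YES}\ \Longrightarrow\ \operatorname{unsat}=0,\qquad \text{NO}\ \Longrightarrow\ \operatorname{unsat}=\Omega\bigl(n^{-1/(d-1)}W\bigr).$$

*Proof.* Take the constraint tree of Theorem 5, and put $M=4b/R$. This is a power of two with $M\ge64\sqrt b$ and $M\ge2r$.

*The cells.* Each node at depth $j$ receives a cube of side $M^{-j}$, starting with the unit cube. Divide it into $M^d$ equal *rooms*, indexed by $\{0,\dots,M-1\}^d$. Give its children distinct rooms with indices in $\{1,3,\dots,M-3\}^d$. There are $(M/2-1)^d\ge2b$ such rooms.

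The remaining rooms are connected through their facets. Divide each of them into $s_j^d$ cells, where $s_j=r^{J-j}$. These cells have side
$$h_j=M^{-j-1}/s_j=h_0\lambda^j .$$
Children's cubes touch neither each other nor the boundary of their parent's cube. So touching cells have depths differing by at most one. Also,
$$W\le\sum_j(2b)^jM^ds_j^dh_j=M^{d-1}R^J\sum_j2^{-j}=O(R^J).\tag{3}$$

*The walks.* Call the last coordinate vertical. Host the variables and constraints of a node in the bottom layer of its room $(0,\dots,0)$. This layer has $s_j^{d-1}=R^{J-j}$ cells, so each cell hosts $O(1)$ objects.

We join every constraint to each of its variables by a nontrivial walk through adjacent cells, using every cell $O(1)$ times. If the variable belongs to a child, its host lies on the bottom facet of the child's cube. It then suffices to reach the parent's cell directly below that host and take one more step.

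Fix a node and write $s=s_j$. Identify the cells of each room with $\{0,\dots,s-1\}^d$, and call their first $d-1$ coordinates the *column*. Each column occurs $O(1)$ times as a start and $O(1)$ times as a destination. By König's edge-colouring theorem, the required walks split into $O(1)$ partial permutations of the columns.

Each permutation of the columns is a product of $2d-3$ permutations that change only one coordinate [3]. To see this, König's theorem factors any permutation of a product $U\times V$ into three permutations, changing only the $U$-coordinate, then only the $V$-coordinate, then only the $U$-coordinate. Now recurse on $V$.

To perform a permutation changing coordinate $i$, a walk in column $y$ moves vertically to height $y_i$ and then horizontally to its new column. Each column and each horizontal line is used by at most one walk. We perform all these moves in the starting room.

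Next, each walk moves vertically to the cell whose coordinate sum is $0$ modulo $s$. It travels to its destination room by at most $M^d$ straight moves of $s$ steps, avoiding the children's rooms. Each axis-parallel line in a room contains exactly one cell with coordinate sum $0$ modulo $s$, so these moves use every cell $O(1)$ times. A last vertical move reaches the destination.

*The constraints.* Give each step of each walk $\log_2q$ private wires, which carry an element of $\mathbb F$. The constraint of a cell requires that

- walks passing through it keep their values;
- all walks of a variable hosted there agree; and
- each constraint hosted there holds on the values of its walks.

A satisfying assignment of the tree gives one of the tiling.

Conversely, given values on the wires, read each variable from one of its walks at its host. Every violated tree constraint of depth $j$ then has a violated cell on one of its walks. That cell has side $\Omega(h_0\lambda^j)$ and is charged $O(1)$ times. For a NO instance, Theorem 5 and (3) give
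$$\operatorname{unsat}=\Omega(h_0R^J)=\Omega(r^{-J}W)=\Omega\bigl(n^{-1/(d-1)}W\bigr).\qquad∎$$

## 6 The cable reduction

**Theorem 10.** *For each of the three geometric problems there is a constant $c_1>0$ with the following property. Given a tiling instance with smallest side $h_{\min}$ and a number $0<\zeta<1$, one can compute a point set and a threshold $\tau=O(W)$, in time polynomial in $1/h_{\min}$ and $1/\zeta$, such that*
$$\mathrm{OPT}\ge\tau+c_1\operatorname{unsat}-\zeta,$$
*and $\mathrm{OPT}\le\tau$ if $\operatorname{unsat}=0$.*

### 6.1 Exact covers

We first convert the tiling into equations saying that exactly one of at most three Boolean variables is true.

In each cell, take private copies of its wires and draw them next to the appropriate facets. Express the cell's constraint by a constant-size 3-CNF formula, with auxiliary variables and a connected incidence graph, and draw this graph in the cell.

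For $d\ge3$, we can avoid crossings. For $d=2$, replace each crossing by Lichtenstein's crossover [17]. This is a fixed planar 3-CNF formula with four variables on its outer face, which can be satisfied exactly when opposite variables agree.

Now make the following replacements, with equations read over the integers.

- A negation becomes $x+\bar x=1$, and an equality becomes two negations.
- A clause $x\vee y\vee z$ becomes $\bar x+f_1+f_2=1$, $\ f_2+y+f_3=1$ and $f_3+f_4+\bar z=1$, with new variables $f_i$. This standard gadget is solvable exactly when the clause holds.
- The two copies of each wire are joined by an equality across the common facet.
- A variable with more than three occurrences becomes a tree of equal copies, each with at most three occurrences.

These replacements introduce no crossings. Regard equations as *elements*, and each variable as the *set* of equations containing it. Satisfying assignments are then exact covers, and sets have size between one and three.

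Give every vertex $v$ of the incidence graph a *scale* $p(v)$ equal to the side of its cell. Replace each edge by a path containing a large constant even number of negations, and interpolate $p$ linearly along it. We obtain a connected, crossing-free incidence graph $G$ in which adjacent scales differ by a factor of at most $1+10^{-4}$.

If the tiling is satisfiable, there is an exact cover. For any family of sets,
$$\sum_{u\text{ not covered exactly once}}p(u)=\Omega(\operatorname{unsat}).\tag{4}$$
To see this, read each wire from one of its copies. Each violated cell $Q$ has a failed equation in its formula or on one of its wires. This equation has scale $\Theta(h(Q))$ and is charged at most twice.

### 6.2 Cables and prices

We construct polygonal trees called *cables*. Different cables meet only at set vertices of $G$, and a cable reaches such a vertex only at a leaf.

**Grounds.** For $d\ge3$, draw one *ground* cable that reaches every set vertex. It consists of a constant-size tree in each cell, and these trees are joined along a spanning tree of the cell adjacency graph.

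For $d=2$, draw one ground in each face of $G$. Take a closed curve running just inside the face boundary and cut it open at one place.

**Bridges.** In the plane, the grounds must be connected across $G$. Call an element a *candidate* if it and both its sets are interior vertices of a subdivided edge. Form a multigraph on the faces, in which each candidate $u$ joins the faces on its two sides and has weight $p(u)$. This multigraph is connected. The candidates in a minimum spanning tree are called *bridges*.

Each subdivided edge has at most one bridge, so each set contains at most one. For $d\ge3$, there are no bridges. All elements other than bridges are *ordinary*.

**Gadgets.** The cable of an ordinary element is the union of its edges in $G$. The edges at bridges are erased.

In the plane, a set containing a bridge is joined by spurs to the two grounds on the sides of that bridge. Every other set is joined to the ground of one incident face. In all dimensions, exactly $|e|+1$ distinct cables now meet at each set $e$. We call this meeting point the *gadget* $e$.

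**Prices.** Put $y_u=p(u)$ for ordinary elements and $y_u=0.98\,p(u)$ for bridges. Let
$$c_e=\sum_{u\in e}y_u,\qquad Y=\sum_uy_u=O(W).$$
We consider three ways to connect cables.

- *Using* gadget $e$ joins all its cables at price $c_e$.
- A *patch* joins two cables of a gadget $e$ at price $1.06\,c_e/|e|$.
- A *jump* joins a cable meeting a cell $Q$ to a cable meeting $Q$ or a touching cell, at price $Kh(Q)$.

**Lemma 11.** *For a sufficiently large constant $K$, connecting all cables costs at least $Y+\Omega(\operatorname{unsat})$. If the tiling is satisfiable, some gadgets of total price $Y$ form a spanning hypertree on the cables.*

*Proof.* For each set $e$, designate one of its grounds. Associate with each $u\in e$ a *link* of price $y_u$. For ordinary $u$, it joins the cable of $u$ to the designated ground. For a bridge, it joins the two grounds of that bridge. The links of $e$ form a tree of price $c_e$ on its cables.

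Any choice of one link per element is a spanning tree of price $Y$ on all cables: the bridges span the grounds, and the other cables are leaves. Applying this to an exact cover proves the second assertion.

For the first, let $S$ be the connected multigraph formed by a solution's patches, jumps and links of used gadgets. Choose one link per element, taking it from $S$ whenever possible, and call the resulting tree $S_0$. Call the edges of $S_0\setminus S$ *missing* and those of $S\setminus S_0$ *extra*.

We claim that a missing link on the fundamental cycle of an extra edge costs at most $0.99$ times that edge.

In the plane we use the following property of minimum spanning trees. If two faces are joined by a path of candidates of weight at most $\theta$, then every bridge on the tree path between them has weight at most $\theta$.

Consider the faces incident with vertices at distance at most two from a vertex $v$ of $G$. They are connected through candidates at distance at most ten from $v$. Hence
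$$\text{every bridge on a tree path between these faces costs at most }0.98\cdot1.002\,p(v)<0.99\,p(v).\tag{5}$$

There are four kinds of extra edges.

1. *An extra link of a bridge.* It is parallel to the chosen link, which is not missing.
2. *An extra link of an ordinary element $u$.* It costs $p(u)$. The rest of its cycle consists of the chosen link of $u$, which is not missing, and bridges covered by (5) with $v=u$.
3. *A patch at $e$.* It costs at least $1.03\,p(e)$. The rest of its cycle consists of links of ordinary elements of $e$, each costing at most $1.002\,p(e)$, and bridges covered by (5) with $v=e$.
4. *A jump at $Q$.* Its cycle has at most two links of ordinary elements, each costing $O(h(Q))$. In the plane it may also have a bridge path. The faces at the ends of that path can be joined by a curve through $O(1)$ cells near $Q$. This curve crosses only edges of scale $O(h(Q))$, so every bridge on the path costs $O(h(Q))$. A large $K$ suffices.

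This proves the claim.

Removing any $m$ missing links splits $S_0$ into $m+1$ parts. Since $S$ is connected, at least $m$ extra edges run between these parts, and each has a removed link on its fundamental cycle. By Hall's theorem, we can assign to each missing link a distinct extra edge whose cycle contains it. Therefore
$$\operatorname{price}(S)-Y\ge0.01\operatorname{price}(S\setminus S_0)\ge0.005\operatorname{price}(S\mathbin\triangle S_0).$$
Every element not covered exactly once by the used gadgets has a missing or extra link. Now apply (4). ∎

### 6.3 Separation

Next we fix the geometry. Near each gadget, the drawing will consist of straight *arms* in prescribed directions, given in Sections 6.4 and 6.5.

Each cell contains a bounded amount of the construction, so it has only finitely many combinatorial types. Prescribe the points where curves cross facets, and fix one polygonal drawing for each type, scaled to the cell. Cables can be taken to have maximum degree three. For Rectilinear Steiner Tree, use axis-parallel drawings.

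Up to translation and scaling, there are then finitely many pictures of a cell together with the cells touching it. In particular, the total length is $O(W)$, and angles between incident segments are bounded below.

For Steiner trees, a *piece* means a cable. For tours, it will mean a curve between consecutive gadgets. Different pieces meet only at gadgets. Finiteness gives constants $\gamma,\gamma'>0$ with the following properties.

- **(S1)** Each gadget $e$ is the centre of a ball $B_e$ of radius $\gamma h(Q)$ inside its cell $Q$. These balls are disjoint, and the drawing in $B_e$ consists of the arms of $e$.
- **(S2)** A ball of radius $\gamma'h(Q)$ centred in a cell $Q$ meets only $Q$ and cells touching $Q$. If it meets two pieces, or meets the concentric half-radius ball of some $B_e$, then it lies inside one of the balls $B_e$.

We will cut each arm at a *port* at distance $\Theta(\eta h(Q))$ from the centre and delete the inner part. The constant $\eta>0$ is chosen last, and is small enough that the ports lie in the half-radius balls.

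Call a connected union of segments in the unit cube *stray* if it lies in no $B_e$, and either meets two pieces or contains a port.

**Lemma 12.** *If $S$ is stray, the sides of the cells meeting $S$ sum to $O(\operatorname{len}S)$. All cables meeting these cells can be connected by jumps of total price $O(\operatorname{len}S)$. The constants do not depend on $\eta$.*

*Proof.* For each cell $Q$ meeting $S$, pick a point of $S\cap Q$. By (S2), $S$ leaves the ball of radius $\gamma'h(Q)$ around that point, so it has length at least $\gamma'h(Q)$ in this ball. These balls have bounded overlap, which proves the first assertion.

The cells meeting $S$ are connected under touching, and each meets at least one and at most $O(1)$ cables. Thus $O(1)$ jumps per cell suffice. ∎

After cutting, let $L$ be the total length and $m$ the number of segments. We take as terminals the endpoints of all segments, together with points along each segment at spacing at most $\rho^2$. An *interval* is the part of a segment between consecutive terminals.

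Here $\rho$ is a sufficiently small inverse polynomial in $1/h_{\min}$ and $1/\zeta$. In proving the lower bound we may assume $\mathrm{OPT}=O(W)$, since $\operatorname{unsat}\le W$. All sampling errors below are then $O(\rho(m+W))$, which we make smaller than $\zeta$. Optimal networks may be taken inside the unit cube.

### 6.4 Steiner trees

**Gadgets.** Let $k=|e|+1\in\{2,3,4\}$. In the Euclidean case, the $k$ arms lie in a plane and are equally spaced in angle. The ports form a segment, an equilateral triangle or a square. In the rectilinear case, the arms point along $k$ of the four directions of two coordinate axes.

In both cases the ports are equidistant from the centre. Choose this distance so that their Steiner minimal tree has length $\eta c_e$.

For $2\le j<k$, connecting any $j$ ports costs at least
$$1.06\,\frac{j-1}{k-1}\,\eta c_e.\tag{6}$$
In the Euclidean case, this follows from the Steiner lengths $\sqrt3$ for a unit equilateral triangle, $1+\sqrt3$ for a unit square, and $\sqrt{2+\sqrt3}$ for three corners of a unit square. In the rectilinear case, any $j\ge2$ ports at distance one from the centre have Steiner length $j$.

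*Proof of Theorem 10 for Steiner trees.* Put $\tau=L+\eta Y$. If the tiling is satisfiable, take the cables and the Steiner minimal trees at the gadgets given by Lemma 11. This network is connected and has length $\tau$.

Now let $T$ be an optimal tree. As in [5], we first separate the length spent along cables from the length spent connecting them.

Trim $O(\rho)$ from both ends of every segment $I$, and surround the rest by an open cylinder $Z_I$ of radius $\rho$, so that the cylinders are disjoint. Call an interval in the trimmed segment *missed* if the orthogonal projection of $T\cap Z_I$ omits one of its interior points.

Between omitted points of two consecutive missed intervals lies a terminal. A path from this terminal can leave the intervening part of $Z_I$ only through the lateral boundary, and so has length at least $\rho$ there. Hence at most $1+\operatorname{len}(T\cap Z_I)/\rho$ intervals of $I$ are missed. Summing over the segments, the length of $T$ inside the cylinders is at least $L-O(\rho(m+W))$.

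Consider the components of the rest of $T$. Declare a component adjacent to a cable if it meets that cable or the closure of one of its cylinders. The resulting bipartite graph is connected. A minimal subtree containing all cables has at most $2m$ edges, and each can be realised by a segment of length $O(\rho)$. We obtain a network $T'$ connecting the cables with
$$\operatorname{len}T'\le\operatorname{len}T-L+\zeta .$$

Let $S$ be a component of $T'$ meeting $j\ge2$ cables. If $S$ is stray, replace it by the jumps of Lemma 12. For small $\eta$, their price is at most $\operatorname{len}(S)/\eta$.

Otherwise $S$ lies in some $B_e$. In the Euclidean case, project it onto the convex hull of the ports. In the rectilinear case, project it onto their bounding box. The projection does not increase length and sends each arm to its port. If $j=k$, replace $S$ by a use of gadget $e$. If $j<k$, replace it by $j-1$ patches. By (6), the price is again at most $\operatorname{len}(S)/\eta$.

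These replacements connect all cables. Lemma 11 gives $\operatorname{len}T'\ge\eta Y+\Omega(\operatorname{unsat})$, as required. ∎

### 6.5 Tours

**Gadgets.** Before fixing the drawings, replace each cable by a simple closed curve that runs around the tree, stays in the same cells, and passes once through each of its gadgets. In the plane, this is the boundary of a thin neighbourhood of the tree, pinched at the gadgets. A gadget with $k$ cables now has $2k$ coplanar arms, and the two arms of each cable are consecutive.

Place the ports on a circle around the centre, so that they form a polygon with sides alternating between $\sigma_e$ and $(1+\xi)\sigma_e$. The short sides join ports of the same cable. Set $k\xi\sigma_e=\eta c_e$, so that the long sides together exceed the short sides by $\eta c_e$.

Since $c_e=\Omega(h(Q))$ for the cell $Q$ containing $e$, we can fix the constant $\xi>0$ so small that
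$$0.4\,\sigma_e\ge3\eta Kh(Q).\tag{7}$$
This condition does not depend on $\eta$ or on the drawings, so $\xi$ is chosen before them. After cutting, the pieces are disjoint paths whose endpoints are the ports.

*Proof of Theorem 10 for tours.* Put
$$\tau=L+\sum_e(|e|+1)\sigma_e+\eta Y .$$
Taking the short sides at every gadget gives one cycle per cable. If a gadget meets $k$ distinct cycles, switching to its long sides merges them into one. For a satisfiable tiling, make this switch at the gadgets of the hypertree in Lemma 11. The result is a tour of length $\tau$.

Now let $T$ be an optimal tour, viewed as a multigraph on the terminals. Replace each edge with both ends on one segment by the intervals between its ends. Any remaining edge with an endpoint farther than $O(\rho)$ from the ends of its segment has length at least $\rho$.

Between two consecutive absent intervals of a segment, some terminal must have an edge leaving that segment. Hence, away from the segment ends, at most $m+2\operatorname{len}(T)/\rho$ intervals are absent. Add two copies of every absent interval, at total cost $O(\rho(m+W))\le\zeta$. The multigraph remains connected and all its degrees remain even.

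Remove one copy of every interval, and call the remainder $T'$. Then
$$\operatorname{len}T'\le\operatorname{len}T-L+\zeta,$$
the odd-degree vertices of $T'$ are exactly the ports, and $T'$ connects all cables.

Call a gadget *spoiled* if one of its ports belongs to a stray component of $T'$. Replace each stray component by the jumps of Lemma 12. These also connect all cables of the gadgets that it spoils. For small $\eta$, the component's length pays for $\eta$ times the price of its jumps and for the terms $(|e|+1)\sigma_e$ of those gadgets.

Consider an unspoiled gadget $e$, and the components of $T'$ contained in $B_e$. Move each of their vertices to the port of its arm, and discard loops. This is projection onto the polygon, so it does not increase length. We obtain a multigraph on the $2k$ ports in which every degree is odd. There are three cases.

1. It consists of the short sides. It has length $k\sigma_e$ and joins no two cables.
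2. It consists of the long sides. It has length $k\sigma_e+\eta c_e$, and we use gadget $e$.
3. It has more than $k$ edges, or is a perfect matching containing a diagonal. Every edge has length at least $\sigma_e$, and every diagonal has length at least $\sqrt2\,\sigma_e$. Its length is therefore at least $k\sigma_e+0.4\,\sigma_e$. By (7), the excess pays for three jumps, which can join all cables of $e$.

Any component not yet considered lies inside a spoiled gadget's ball or meets only one piece. Our replacements therefore connect all cables. Lemma 11 gives
$$\operatorname{len}T'\ge\sum_e(|e|+1)\sigma_e+\eta Y+\Omega(\operatorname{unsat}).\qquad∎$$

### 6.6 The gap

*Proof of Theorem 1.* Apply Theorem 9 and then Theorem 10. We have $W\ge1$ and $\tau=O(W)$. Choose $\zeta$ to be a sufficiently small constant multiple of $1/n$. A YES instance has optimum at most $\tau$. A NO instance has optimum at least
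$$\tau+\Omega\bigl(n^{-1/(d-1)}W\bigr)\ge\bigl(1+c\,n^{-1/(d-1)}\bigr)\tau .$$
Since $h_{\min}\ge n^{-O(1)}$, the reduction takes polynomial time. ∎

*Proof of Corollary 2.* An approximation with $\varepsilon=\frac c2n^{-1/(d-1)}$ distinguishes the two cases of Theorem 1. Here $\varepsilon^{-(d-1)}=O(n)$ and $N=n^{O(1)}$. A scheme running in time $2^{o(\varepsilon^{-(d-1)})}\operatorname{poly}(N)$ would thus solve Subset Sum, and Degree-$t$ Equations for every fixed $t$, in time $2^{o(n)}$. ∎

## 7 Discussion and open problems

**The hypothesis.** Corollary 2 is conditional, as any such bound must be short of proving $\mathrm P\ne\mathrm{NP}$. Theorem 1 is unconditional, and it loses only a constant factor in $\varepsilon^{-(d-1)}$. Any superpolynomial lower bound for Subset Sum or polynomial equations therefore transfers, even if Hypothesis 1 fails. Can the tight bound be derived from $\mathrm{FPT}\ne\mathrm W[1]$, or from the exponential hardness of satisfiability for general circuits?

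**Exact algorithms.** Our instances have many more than $\varepsilon^{-d}$ points. They do not recover the tight lower bound of $2^{\Omega(N^{1-1/d})}$ for exact Euclidean TSP [7, 11]. Does that bound follow from Hypothesis 1 for $d\ge3$?
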